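# Categories with ultraproducts are categories of metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which categories with an ultraproduct operation are categories of models. An ultracategory is the category of models of a theory in positive continuous logic if and only if it satisfies one size condition and two descent conditions. The theory is unique up to bi-interpretability. Further intrinsic conditions single out continuous first-order, coherent and classical first-order theories. In particular, we identify the image of Makkai's duality. The main step is a Urysohn lemma for ultracategories, which builds metric sorts from hom-sets and ultraproducts alone.

## 1. Introduction

Kamsma and Tendas [KT] prove Łoś's theorem and compactness for positive logic enriched over a base category, under exactness hypotheses that exclude metric spaces. They aim to carry the model theory that rests on ultraproducts beyond structures on sets. We ask how far it can be carried: *is every category with well-behaved ultraproducts the category of models of a theory in some compact logic, and if so, in which logic?*

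The abstract form of such a category is an *ultracategory* (§2): a category $\mathcal M$ with associative operations $\int_\mu M_i$ indexed by ultrafilters. Write $M^\lambda$ for an ultrapower and $\delta_M:M\to M^\lambda$ for the diagonal. Call $u:N\to M$ *pure* if $ru=\delta_N$ for some $r:M\to N^\lambda$.

### Previous results

Makkai [Ma] proved that a coherent theory can be recovered from its ultracategory of models; see also Lurie [Lu]. This was extended to toposes with enough points in [GMT, H3, Sa]. Albert [Al] proved a strong conceptual completeness theorem for full continuous first-order logic; see also [AH]. Hamad [H1] showed that an ultracategory of metric structures may admit only constant ultrafunctors to sets.

All these results start from a theory. In the other direction, ultracategories with only identity arrows are compact Hausdorff spaces [Mn, Lu]. There is an ordered analogue [Fl], and there are dualities for finite and certain profinite categories [Du]. Ben Yaacov and Usvyatsov [BU] identify continuous theories among compact abstract theories, but there the sorts are given and continuity of the quantifiers is assumed. To my knowledge, no general characterisation of the ultracategories of models was known, even for coherent theories.

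### New results

Consider three conditions on an ultracategory $\mathcal M$.

* **(U1) Size.** $\mathcal M$ is accessible, and the ultraproduct functor satisfies the solution set condition.
* **(U2) Descent for arrows.** Every diagonal $\delta_M$ is an equaliser of $\delta_{M^\lambda},(\delta_M)^\lambda:M^\lambda\to(M^\lambda)^\lambda$.
* **(U3) Descent for objects.** If $\theta:M\to M^\lambda$ satisfies $\theta^\lambda\theta=(\delta_M)^\lambda\theta$, then there are $u:N\to M$ and $r:M\to N^\lambda$ with $ru=\delta_N$ and $u^\lambda r=\theta$.

For principal $\lambda$, (U3) says that idempotents split.

**Theorem A.** An ultracategory is equivalent to $\mathrm{Mod}(T)$ for a positive metric theory $T$ if and only if it satisfies (U1)–(U3). In that case it is the ultracategory of models of

1. a continuous first-order theory, with elementary embeddings, if and only if every arrow is pure;
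2. a coherent theory if and only if it is zero-dimensional;
3. a classical first-order theory, with elementary embeddings, if and only if both conditions hold.

Zero-dimensionality (§7) is a condition on compact spaces built from the hom-sets of $\mathcal M$. The axioms mention no underlying sets, real numbers or syntax. These are supplied by the next theorem, where the main work lies.

**Theorem B (Urysohn lemma).** Suppose that $\mathcal M$ satisfies (U1) and that its diagonals are monic. Then any two distinct parallel arrows are separated by an ultrafunctor to complete metric spaces.

**Theorem C.** Let $T$ be a positive metric theory. The ultrafunctors from $\mathrm{Mod}(T)$ to complete metric spaces are, up to isomorphism, the imaginary sorts of $T$. All predicates on them and all transformations between them are definable. Hence $\mathrm{Mod}(T)$ determines $T$ up to bi-interpretability.

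What is new in Theorem C, compared with [Ma, Al], is the positive metric case. Theorems A and C together match positive metric theories, up to bi-interpretability, with ultracategories satisfying (U1)–(U3), up to equivalence.

Thus the base excluded in [KT] is universal: no other base can produce a new ultracategory satisfying these axioms. In §8 we check that this applies to enriched positive theories over all the bases for which [KT] verifies its hypotheses.

## 2. Setting

We use standard facts about accessible categories [AR] and metric structures [BBHU]. Families indexed by an ultrafilter need only be defined almost everywhere. An ultrafilter on a directed set is *cofinal* if it contains all final segments. Infima that define $[0,1]$-valued functions are truncated at $1$.

### Ultracategories

For a category $\mathcal M$, the objects of $\beta\mathcal M$ are families $(M_i)_{i\in I}$ with an ultrafilter $\mu$ on $I$. A morphism $(I,\mu,M)\to(J,\nu,N)$ is the $\nu$-germ of a map $h:J\to I$ with $h_*\nu=\mu$, together with arrows $f_j:M_{h(j)}\to N_j$.

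An *ultracategory* is a pseudo-algebra for the pseudomonad $\beta$, as in [Sa]. It is a locally small category with a functor $\int:\beta\mathcal M\to\mathcal M$ and natural *unit* and *Fubini* isomorphisms
$$\int_*M\cong M,\qquad \int_\mu\int_{\nu_i}M_{ij}\cong\int_{\sum_\mu\nu_i}M_{ij},$$
satisfying the unit and associativity laws. Here $\sum_\mu\nu_i$ consists of the sets whose $i$-th fibre lies in $\nu_i$ for almost all $i$. We write $\mu\otimes\nu$ when $\nu_i=\nu$, and we suppress these isomorphisms. *Ultrafunctors* are pseudomorphisms.

By [H2], these are exactly Lurie's ultracategories in which the displayed Fubini map is invertible. A reader using Lurie's definition should add this invertibility to the axioms.

The solution set condition says that for each $C$ there is a set of arrows $C\to\int_\mu A_i$ such that every arrow $C\to\int_\nu M_j$ is one of them followed by some $\int(h,f)$.

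### Positive metric logic

Let $\mathbf{CMet}$ be the ultracategory of complete metric spaces of diameter at most $1$, with nonexpansive maps and metric ultraproducts.

A language has a set of sorts and a set of finitary predicate symbols with moduli of uniform continuity. A structure has a nonempty object of $\mathbf{CMet}$ for each sort, and $[0,1]$-valued predicates obeying the moduli. The value $0$ means true. Homomorphisms are nonexpansive maps that do not increase predicates.

*Formulas* are built from predicates and distances using $\inf$ and continuous nondecreasing connectives. A *positive metric theory* $T$ is a set of sequents $\psi\le\varphi$, required to hold at all tuples. By Łoś's theorem, $\mathrm{Mod}(T)$ is an ultracategory. Homomorphisms do not increase the values of formulas, so pure ones preserve them.

Any closed condition $Y\subseteq[0,1]^k$ on the values of $k$ formulas is expressible by a sequent. Indeed, for nonempty $Y$, both sides of
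$$\textstyle\sum w_n+\mathrm{dist}_{\ell^1}(w,Y)\le\sum w_n$$
are nondecreasing in $w$, and they can be rescaled to $[0,1]$. Hence continuous first-order theories with elementary embeddings are a special case, by naming every formula with a predicate.

Coherent theories are exactly the case where all metrics and predicates are two-valued. In that case each formula takes finitely many values, and each condition $\varphi\le t$ is coherent. To put a coherent theory in our format, replace functions by their graphs and add a named point to each sort.

The next lemma is a standard diagram argument.

**Lemma 2.1.**

(a) Let $a$ and $b$ be tuples of any length in structures $M$ and $N$. There is $k:M\to N^\lambda$ with $ka=\delta b$ for some $\lambda$ if and only if $\varphi(b)\le\varphi(a)$ for all formulas $\varphi$.

(b) Let $\mathcal K$ be a class of structures closed under ultraproducts. If $X$ satisfies all sequents true in $\mathcal K$, then $X$ has a pure homomorphism into a member of $\mathcal K$.

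*Proof.* (a) Necessity is clear. For sufficiency, take a finite part $a_0$ of $a$, a finite tuple $c$ in $M$, finitely many atomic formulas $\alpha_n$, and $\varepsilon>0$. The formula
$$\inf_y\max_n\big(\alpha_n(x,y)-\alpha_n(a_0,c)\big)^+$$
vanishes at $a_0$, hence at the corresponding part of $b$. Send $c$ to an $\varepsilon$-witness. A cofinal ultrafilter on these finite data assembles the partial maps into $k$.

(b) The value vectors of finitely many formulas in $\mathcal K$ form a closed set, by Łoś's theorem. So every value vector taken in $X$ is taken in $\mathcal K$. A cofinal ultraproduct gives a map $u:X\to M\in\mathcal K$ preserving the values of all formulas. Apply (a) to the tuples $u(X)$ and $X$. ∎

**Proposition 2.2.** $\mathrm{Mod}(T)$ satisfies (U1)–(U3).

*Proof.* (U1) Take an infinite $\kappa=\kappa^{\aleph_0}$ at least the size of the language. Along a $\kappa^+$-directed diagram the value of a formula at a tuple stabilises, so such colimits are computed on underlying sets. Models of size at most $\kappa$ are therefore $\kappa^+$-presentable. By Löwenheim–Skolem, every model is a $\kappa^+$-directed union of elementary substructures of size at most $\kappa$. This proves accessibility.

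Now let $f:C\to\int_\nu M_j$, and take $\kappa\ge|C|$ as well. Choose functions $g_j:C\to M_j$ with $f(c)=[g_j(c)]$, and elementary substructures $A_j\supseteq g_j(C)$ of size at most $\kappa$. Up to isomorphism, the pairs $(A_j,g_j)$ range over a set $I$ depending only on $C$. Let $\mu$ be the image of $\nu$ on $I$. Then $c\mapsto[g_i(c)]$ is a homomorphism $C\to\int_\mu A_i$ through which $f$ factors as required.

(U2) The two maps agree on $[m_i]$ exactly when $\lim_i\lim_{i'}d(m_i,m_{i'})=0$. By completeness, this means $[m_i]\in\delta M$.

(U3) Put $e(m)=d(\theta m,\delta m)$, and let $u:N\to M$ be the inclusion of the zero set of $e$. If $\theta m=[m_i]$, then $\lim d(m_i,m)=e(m)$, and the hypothesis says that $\lim e(m_i)=0$. So for each $\varepsilon>0$ there is $m'$ with $d(m,m')<e(m)+\varepsilon$ and $e(m')<\varepsilon$. Iterating and using completeness, the sorts of $N$ are nonempty and $d(m,N)\le e(m)$.

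Hence $\lim d(m_i,N)=0$. So $\theta=u^\lambda r$ for a homomorphism $r$, and $ru=\delta_N$. Since $u$ is pure, $N\models T$. ∎

## 3. Types in an abstract ultracategory

From now on $\mathcal M$ satisfies (U1).

A *compact functor* is an accessible functor $K:\mathcal M\to\mathbf{Set}$ with maps
$$\lim\nolimits_\mu:\int_\mu K(M_i)\to K\Big(\int_\mu M_i\Big),$$
natural on $\beta\mathcal M$ and compatible with the unit and Fubini isomorphisms. In Lurie's terminology it is an accessible right ultrafunctor. Morphisms are natural transformations preserving $\lim$. We write $fx$ for $K(f)(x)$. A constant family $x$ has limit $\delta x$. Small products of compact functors are compact.

**Free compact functors.** For a family $A=(A_i)_{i\in I}$, put
$$K_A(M)=\coprod_\mu\mathcal M\Big(\int_\mu A_i,\,M\Big),$$
where $\mu$ ranges over the ultrafilters on $I$. The limit of $(\mu_j,f_j)$ along $\nu$ is $(\mu,f)$, where $\mu$ is the projection of $\sum_\nu\mu_j$ to $I$ and $f$ is the composite
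$$\int_\mu A_i\to\int_{\sum_\nu\mu_j}A_i=\int_\nu\int_{\mu_j}A_i\xrightarrow{\int f_j}\int_\nu M_j.$$
The axioms for $\lim$ follow from the naturality, unit and associativity laws of the Fubini isomorphism.

Let $a_i\in K_A(A_i)$ be the identity arrow at the principal ultrafilter. Then $(\mu,f)=f(\lim_\mu a_i)$. Any elements $x_i\in K(A_i)$ determine a unique morphism $K_A\to K$ with $a_i\mapsto x_i$, namely $(\mu,f)\mapsto f(\lim_\mu x_i)$. By accessibility, every compact functor is a quotient of some $K_A$.

**Ultrafunctors are compact.** Let $N$ be a directed colimit with coprojections $\iota_j:N_j\to N$, and let $\mu$ be cofinal. The transition maps induce
$$r:N\to\int_\mu N_j\quad\text{with}\quad\Big(\int_\mu\iota_j\Big)r=\delta_N.\tag{1}$$
Let $F:\mathcal M\to\mathbf{CMet}$ be an ultrafunctor. If $y\in F(N)$ and $ry=[y_j]$, then $\lim d(y,\iota_jy_j)=0$. If $y,y'\in F(N_i)$ have images $y_j,y'_j$ under the transition maps, then applying $r$ gives $d(\iota_iy,\iota_iy')\ge\lim d(y_j,y'_j)$. So $F$ preserves the colimit. Since $\aleph_1$-directed colimits in $\mathbf{CMet}$ are computed on sets, the underlying functor of $F$ is compact.

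**Types.** For $x\in K(M)$ and $y\in K(N)$, write $x\le y$ if $kx=\delta y$ for some $k:M\to N^\lambda$. By Fubini this is a preorder. Let $S(K)$ be the associated poset, and let $\mathrm{tp}(x)$ be the class of $x$.

**Lemma 3.1.** $S(K)$ is a set. It has a compact Hausdorff topology in which the order is closed and $\mathrm{tp}(\lim x_i)=\lim\mathrm{tp}(x_i)$.

*Proof.* We first show that if $h:J\to I$ and $h_*\nu=\mu$, then
$$\mathrm{tp}(\lim\nolimits_\mu x_i)=\mathrm{tp}(\lim\nolimits_\nu x_{h(j)}).\tag{2}$$
Naturality gives $\le$. For the converse, consider the sections $\sigma$ of $h$ over $h(J)$. The sets $\{\sigma:\sigma^{-1}B\in\mu\}$, for $B\in\nu$, are nonempty and closed under finite intersections. Let $\lambda$ be an ultrafilter containing them. The map $(\sigma,i)\mapsto\sigma(i)$ carries $\lambda\otimes\mu$ to $\nu$. The induced arrow $\int_\nu M_{h(j)}\to(\int_\mu M_i)^\lambda$ sends $\lim_\nu x_{h(j)}$ to $\delta\lim_\mu x_i$. This proves (2).

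Suppose that $x_i\le y_i$, with witnessing ultrafilters $\lambda_i$. Then (2) gives
$$\lim\nolimits_\mu x_i\le\lim\nolimits_{\sum_\mu\lambda_i}y_i\le\lim\nolimits_\mu y_i.\tag{3}$$

By accessibility, every pair $(N,y)$ is a directed colimit of pairs $(N_j,y_j)$ from a fixed set. By (1), $y$ has the type of $\lim y_j$. By (2), this type is determined by an ultrafilter on the fixed set. So $S(K)$ is a set.

By (2) and (3), $\mathrm{tp}(\lim_\mu x_i)$ depends only on the image of $\mu$ in $S(K)$. The unit and Fubini laws make this operation an algebra for the ultrafilter monad. By Manes' theorem [Mn], it is the limit operation of a compact Hausdorff topology. The order is closed by (3). ∎

Morphisms of compact functors induce continuous monotone maps of type spaces. Injective morphisms induce closed order embeddings.

A *predicate* on $K$ is a continuous antitone function $S(K)\to[0,1]$. Equivalently, it is a function on elements satisfying
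$$\varphi(fx)\le\varphi(x),\qquad\varphi(\lim x_i)=\lim\varphi(x_i).$$
A *lower predicate* is a lower semicontinuous antitone function $l:S(K)\to[0,1]$. Equivalently,
$$l(fx)\le l(x),\qquad l(\delta x)=l(x),\qquad l(\lim x_i)\le\lim l(x_i).$$

The usual ultraproduct arguments give two facts. Predicates on an ultrafunctor are uniformly continuous, with a modulus independent of the object. If the limit maps of $F$ are surjective, then $\inf$ over $F$ takes predicates on $K\times F$ to predicates on $K$.

We use Nachbin's theorem [Na]: in a compact Hausdorff space with a closed order, if a point $p$ is outside a closed up-set $C$, then some continuous antitone function to $[0,1]$ is $0$ on $C$ and $1$ at $p$. Thus predicates determine the order of $S(K)$. Taking $C=\{l\le t\}$ shows that a lower predicate $l$ is the pointwise supremum of the directed set $D(l)$ of predicates below it.

**Lemma 3.2.** Let $l$ be a lower predicate on $K$ and let $\varepsilon>0$. Let $Y$ be a compact space, with continuous maps $p_0,\dots,p_k:Y\to S(K)$ and $\psi:Y\to\mathbb R$.

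(a) If $\psi\le\sum_{n\ge1}lp_n$, then $\psi\le\sum_{n\ge1}\varphi p_n+\varepsilon$ for all sufficiently large $\varphi\in D(l)$.

(b) If $lp_0\le\psi+\sum_{n\ge1}lp_n$, then $\varphi p_0\le\psi+\sum_{n\ge1}\varphi p_n+\varepsilon$ for cofinally many $\varphi\in D(l)$.

*Proof.* (a) The open sets $\{\psi<\sum\varphi p_n+\varepsilon\}$ form a directed cover of $Y$.

(b) Start with any $\varphi_0\in D(l)$ and take $N\ge2/\varepsilon$. By (a), choose $\varphi_0\le\dots\le\varphi_N$ in $D(l)$ with
$$\varphi_sp_0\le\psi+\textstyle\sum_{n\ge1}\varphi_{s+1}p_n+\varepsilon/2.$$
Put $\varphi=\frac1N\sum_{s=1}^N\varphi_s$. Then $\varphi_0\le\varphi\le\frac1N\sum_{s=0}^{N-1}\varphi_s+\frac1N$, and averaging the inequalities gives the claim. ∎

## 4. Proof of the Urysohn lemma

Assume that diagonals are monic, and fix distinct parallel arrows $f,g$ with domain $A_0$. The compact functor $K_0=\mathcal M(A_0,-)$ separates them, but its limit maps need be neither injective nor surjective.

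We enlarge it so that its elements become limits, put a metric on the enlargement, and cut out a cone that lies uniformly close to the finite stages. Step 2 is related to Ben Yaacov's metrisation theorem [B1], and cones occur as sorts in [B2].

### Step 1. Making elements into limits

**Lemma 4.1.** Let $K$ be a compact functor whose underlying functor is a small coproduct of representables. There is another such compact functor $K^+$, containing $K$ as a sub-coproduct with the same limits, such that every $x\in K(\int_\nu M_j)$ is the limit of a family $x_j\in K^+(M_j)$.

*Proof.* Apply the solution set condition to the representing objects of $K$. We obtain a set of ultraproducts $B_\alpha=\int_{\mu_\alpha}A_i$, over disjoint index sets $I_\alpha$, and elements $x_\alpha\in K(B_\alpha)$. Every $x\in K(\int_\nu M_j)$ is the image of some $x_\alpha$ under an arrow $\int(h,k)$.

Let $A$ be the family of all the $A_i$. Define $u:K_B\to K$ by the elements $x_\alpha$, and $v:K_B\to K_A$ by the elements $\lim_{\mu_\alpha}a_i$. Taking one-point ultraproducts shows that $u$ is surjective.

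The map $v$ sends the summand indexed by $\lambda$ to the one indexed by $\sum_\lambda\mu_\alpha$, through the Fubini *isomorphism*. Since $\lambda\mapsto\sum_\lambda\mu_\alpha$ is injective, $v$ identifies $K_B$ with a sub-coproduct of $K_A$. The pushout of $u$ and $v$ is therefore
$$K^+=K\sqcup(K_A\setminus vK_B).$$

A family in $K^+$ lies almost everywhere in one of these two parts. Define its limit using $K$ or $K_A$ accordingly. Since $u$ and $v$ preserve limits, so do $K\to K^+$ and $K_A\to K^+$. Every family lifts along one of these maps, so $K^+$ inherits the axioms of a compact functor.

Finally, in $K^+$ we have $x_\alpha=\lim_{\mu_\alpha}a_i$. By naturality, $x=\lim_\nu k_ja_{h(j)}$. ∎

Put $K_{n+1}=K_n^+$ and $U=\bigcup_nK_n$. A family in $U$ is *bounded* if it lies in a single $K_n$. Bounded families have limits. A *predicate on $U$* or on $U^2$ is a function whose restriction to each $K_n$ or $K_n^2$ is a predicate.

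### Step 2. A metric

**Lemma 4.2.** There is a predicate $d$ on $U^2$ that is a pseudometric on every $U(M)$ and has $d(f,g)>0$.

*Proof.* Let $\varepsilon_n=2^{-n-3}$. We construct symmetric predicates $\rho_n$ on $K_n^2$, zero on the diagonal, with
$$\rho_n(x,z)\le\rho_n(x,y)+\rho_n(y,z)+\varepsilon_n.\tag{4}$$
If a lower predicate $l$ on $K_n^2$ is a pseudometric, then such predicates are cofinal in $D(l)$. To see this, apply Lemma 3.2(b) with $Y=S(K_n^3)$, and replace $\varphi(x,y)$ by $\max(\varphi(x,y),\varphi(y,x))$.

Diagonals act injectively on coproducts of representables. Hence the discrete metric on $K_n$ is a lower predicate. In particular we can choose $\rho_0$ with $\rho_0(f,g)\ge1/2$.

Given $\rho_n$, define $l$ on $K_{n+1}^2$ by
$$l(x,y)=\begin{cases}0&x=y,\\ \min(1,\rho_n(x,y)+\varepsilon_n)&x\ne y\text{ and }x,y\in K_n,\\ 1&\text{otherwise.}\end{cases}$$
It is a pseudometric by (4). It is a lower predicate because $K_n$ is a summand closed under limits.

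Since $\rho_n\le l$ on $K_n^2$, Lemma 3.2(a) lets us choose $\rho_{n+1}\le l$ with $\rho_{n+1}\ge\rho_n-\varepsilon_n$ there. Thus $|\rho_{n+1}-\rho_n|\le\varepsilon_n$ on $K_n^2$. The sequence converges uniformly on each $K_m^2$ to a pseudometric $d$ with $d(f,g)\ge1/4$. ∎

### Step 3. Measuring the distance to each stage

For $x\in U(M)$, let $e_n(x)=d(x,K_n(M))$. This function is $1$-Lipschitz on $U(M)$, but it need not be a predicate. The next lemma holds for any $d$ as in Lemma 4.2.

**Lemma 4.3.** For each $n\ge0$ there is a $1$-Lipschitz predicate $c_n$ on $U$ that vanishes on $K_n$ and satisfies $c_n\ge e_{n+1}-2^{-n-1}$.

*Proof.* Put $h=e_{n+1}$ and $\eta=2^{-n-1}$. If two bounded families have the same limit, then $\lim d(x_i,y_i)=0$, and so $\lim h(x_i)=\lim h(y_i)$.

For $m\ge n$, let $Y_m\subseteq S(K_m)\times[0,1]$ consist of the pairs
$$\big(\mathrm{tp}(\lim x_i),\ \lim h(x_i)\big),$$
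where $(x_i)$ is a bounded family whose limit lies in $K_m$. By Lemma 4.1 and the preceding remark, families in $K_{m+1}$ suffice. By Fubini, $Y_m$ is therefore closed under ultralimits, hence compact.

Say that a function $\varphi$ on $S(K_m)$ *dominates* if $t\le\varphi(p)$ for all $(p,t)\in Y_m$. One-point families show that this implies $\varphi\ge h$.

Choose $\varepsilon_m>0$ with $\sum\varepsilon_m\le\eta$. For $m\ge n$ we construct dominating predicates $\varphi_m$ on $K_m$ such that
$$\varphi_m(x)\le\varphi_m(y)+d(x,y)+\varepsilon_m,\qquad|\varphi_{m+1}-\varphi_m|\le\varepsilon_m\ \text{ on }K_m.\tag{5}$$
Start with $\varphi_n=0$. It dominates because $h$ vanishes on $K_{n+1}$.

Given $\varphi_m$, define for $x\in K_{m+1}(M)$
$$l(x)=\inf\{\varphi_m(y)+d(\delta x,y):\ \lambda\text{ an ultrafilter},\ y\in K_m(M^\lambda)\}.$$
This function is $1$-Lipschitz. On $K_m$ it satisfies $\varphi_m-\varepsilon_m\le l\le\varphi_m$.

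By the definition of the order on types, $l(x)$ is also the infimum of $\varphi_m(y')+d(x',y')$ over all elements $(x',y')$ of $K_{m+1}\times K_m$ with $x'\le x$. So for $t<1$, the set $\{l\le t\}$ is the up-closure of the projection of a compact subset of $S(K_{m+1}\times K_m)$. Hence $l$ is a lower predicate.

We check that $l$ dominates. Let $x=\lim_\mu x_i$ for a bounded family, and let $y\in K_m((\int_\mu M_i)^\lambda)$. By Fubini and Lemma 4.1, $y=\lim_{\lambda\otimes\mu}y_{si}$ with $y_{si}\in K_{m+1}(M_i)$. Also $\delta x=\lim_{\lambda\otimes\mu}x_i$. Therefore
$$\lim h(x_i)\le\lim h(y_{si})+\lim d(x_i,y_{si})\le\varphi_m(y)+d(\delta x,y),$$
as required.

By Lemma 3.2(a), for all large $\varphi\in D(l)$, the function $\varphi+\varepsilon_m$ dominates and $\varphi\ge\varphi_m-2\varepsilon_m$ on $K_m$. By Lemma 3.2(b), one such $\varphi$ also satisfies $\varphi(x)\le\varphi(y)+d(x,y)+\varepsilon_{m+1}$. Then $\varphi_{m+1}=\min(1,\varphi+\varepsilon_m)$ completes the induction.

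By (5), the $\varphi_m$ converge uniformly on each stage to a $1$-Lipschitz predicate $c\ge h$, with $c\le\eta$ on $K_n$. Put $c_n=(c-\eta)^+$. ∎

### Step 4. The cone

Let $\gamma=\sum_{n\ge0}c_n$. On $K_m$ this is the finite sum $\sum_{n<m}c_n$. So $\gamma$ does not increase along arrows, and it commutes with limits of bounded families. Define
$$C(M)=\{(x,t):x\in U(M),\ \gamma(x)\le t\le1\}\sqcup\{*\}.$$
Give it the pseudometric obtained by collapsing the level $t=1$ to $*$:
$$D((x,t),(y,s))=\min\{d(x,y)+|t-s|,\ 2-t-s,\ 1\},\qquad D((x,t),*)=1-t.$$
Arrows act nonexpansively by $(x,t)\mapsto(kx,t)$. Let $C_m(M)$ consist of $*$ and the points with $x\in K_m(M)$.

**Claim.** For $0<\varepsilon<1$ there is $N$ such that $C_N(M)$ is $2\varepsilon$-dense in $C(M)$ for every $M$.

Choose $N$ with $\varepsilon\sum_{k=1}^N1/k>2$. If $(x,t)\in C(M)$, Lemma 4.3 gives
$$\textstyle\sum_{k\ge1}e_k(x)\le\gamma(x)+1\le2.$$
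So there are $k\le N$ and $y\in K_k(M)$ with $d(x,y)<\varepsilon/k$. Then
$$\gamma(y)=\textstyle\sum_{n<k}c_n(y)\le\gamma(x)+k\,d(x,y)\le t+\varepsilon.$$
If $t+\varepsilon\le1$, the point $(y,t+\varepsilon)\in C_N(M)$ is within $2\varepsilon$ of $(x,t)$. Otherwise $*$ is. This proves the claim.

Let $F(M)$ be the Hausdorff completion of $C(M)$. Families in a single $C_m$ have coordinatewise limits, and $D$ commutes with these limits. By the claim, such families are dense in $\int_\mu F(M_i)$. So $\lim$ extends to an isometric embedding
$$\int_\mu F(M_i)\to F\Big(\int_\mu M_i\Big).$$

It is surjective. Indeed, let $(x,t)\in C(\int M_i)$ with $t<1$. By Lemma 4.1, $x$ is the limit of a bounded family $x_i$. Then $(x_i,\max(t,\gamma(x_i)))$ lies in $C(M_i)$ almost everywhere and has limit $(x,t)$. Points with $t=1$ are at distance zero from $*$. So the image is dense, and it is complete.

Naturality and the unit and Fubini laws hold for families in each $C_m$. By the claim and continuity, they hold for $F$. Thus $F$ is an ultrafunctor with nonempty values.

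The arrows $F(f)$ and $F(g)$ send $(\mathrm{id}_{A_0},0)$ to points at distance $d(f,g)>0$. This proves Theorem B. ∎

## 5. Recovering the theory

**Proposition 5.1.** Let $\mathcal M$ satisfy (U1)–(U3), and let $\mathcal F$ be a jointly faithful set of ultrafunctors to $\mathbf{CMet}$ with nonempty values. Form a language whose sorts are the members of $\mathcal F$. Let its symbols be predicates on their finite products, including the empty product, and include enough to determine the orders of the type spaces. Let $\Phi$ send each object to its tautological structure, and let $T$ be the set of sequents true in all $\Phi M$. Then $\Phi:\mathcal M\to\mathrm{Mod}(T)$ is an equivalence of ultracategories.

*Proof.* By construction, $\Phi$ is a faithful ultrafunctor.

*It is full.* Let $y:\Phi M\to\Phi N$ be a homomorphism. For each finite tuple $a$ in $\Phi M$ we have $a\le y(a)$. So there is $k_a:M\to N^{\lambda_a}$ with $k_aa=\delta y(a)$. Take a cofinal ultrafilter $\nu$ on the finite subsets of $\Phi M$, put $\lambda=\sum_\nu\lambda_a$, and let
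$$k:M\xrightarrow{\delta}M^\nu\xrightarrow{\int k_a}N^\lambda.$$
Then $\Phi k=\delta y$. By faithfulness, $k$ equalises the pair in (U2). So $k=\delta f$ for some $f:M\to N$, and $\Phi f=y$.

*It is essentially surjective.* Let $X\models T$. Lemma 2.1(b) gives $u:X\to\Phi M$ and $r:\Phi M\to X^\lambda$ with $ru=\delta$. By fullness, $u^\lambda r=\Phi\theta$ for some $\theta:M\to M^\lambda$.

The map $u$ preserves all distances and predicates, and
$$u(X)=\{m\in\Phi M:\theta m=\delta m\}.\tag{6}$$
The inclusion $\subseteq$ follows from $ru=\delta$. Conversely, if $u^\lambda rm=\delta m$, then $m$ lies in the closure of the complete set $u(X)$.

Since $\Phi\theta$ takes values in $u(X)^\lambda$, equation (6) and faithfulness give $\theta^\lambda\theta=(\delta_M)^\lambda\theta$. By (U3) there is a splitting $u':N\to M$, $r':M\to N^\lambda$. The proof of (6) also applies to $\Phi u'$. So $X$ and $\Phi N$ are isomorphic to the same substructure of $\Phi M$. ∎

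**Proof of Theorem A, main assertion and (1).** Necessity is Proposition 2.2.

For sufficiency, let $A$ range over a set of generators of $\mathcal M$. For each type in $S(\mathcal M(A,-)^2)$ of a pair $f\ne g$, Theorem B gives $F$ and $a\in F(A)$ with $d(fa,ga)>0$. This distance is a predicate in $(f,g)$, so it depends only on the type. We thus obtain a jointly faithful *set* $\mathcal F$. Apply Proposition 5.1 with all predicates.

If every arrow is pure, predicates are constant along arrows. They are then closed under all continuous connectives and both quantifiers. So every continuous first-order formula is equivalent modulo $T$ to a predicate symbol, and every homomorphism of models is elementary. Conversely, elementary embeddings are pure by Lemma 2.1(a). ∎

## 6. Uniqueness of the theory

Let $\mathcal M=\mathrm{Mod}(T)$. Adjoin a sort $\mathbf 2$ consisting of two named points at distance $1$. This does not change $\mathcal M$. A *context* $X$ is a product of sorts, regarded as a compact functor. Its limit maps are surjective.

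**Lemma 6.1.** The predicates on a context are the uniform limits of formulas. In particular, each depends on only countably many variables.

*Proof.* Uniform limits of formulas are predicates. Let $\psi$ be a predicate with $\psi(p)<\psi(q)$. Then $p\not\le q$, so by Lemma 2.1(a) some formula has $\varphi(p)<\varphi(q)$. Composing with a connective gives a formula that agrees with $\psi$ at $p$ and $q$. If $\psi(p)=\psi(q)$, use a constant. The lattice form of the Stone–Weierstrass theorem now applies. ∎

An *imaginary sort* is a countable context $X$ with a uniform limit of formulas $\rho$ such that, in all models,
$$\rho(x,y)=\rho(y,x),\qquad\rho(x,z)=\inf_y\big(\rho(x,y)+\rho(y,z)\big).\tag{7}$$
This is a metric version of a partial equivalence relation, viewed as a symmetric idempotent as in [FS].

Its interpretation $F_\rho(M)$ consists of the sequences $(x_k)$ in $X(M)$ with $\rho(x_k,x_l)\to0$ as $k,l\to\infty$. The distance is $\lim_k\rho(x_k,y_k)$, and sequences at distance zero are identified. A diagonal argument shows that this space is complete. For $p=(x_k)$, put $r(x,p)=\lim_k\rho(x,x_k)$.

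A function of imaginary variables $p_n$ is *definable* if it is a uniform limit of functions $\inf_x(\varphi(x)+k\sum_nr(x_n,p_n))$, with $\varphi$ a formula and $k\in\mathbb N$. A map $\eta$ is definable if $d(\eta p,q)$ is. An *interpretation* of $T'$ in $T$ assigns imaginary sorts and definable predicates that form a model of $T'$ in every model of $T$.

**Proof of Theorem C.**

*Imaginary sorts are ultrafunctors.* Suppose that $\rho(x,x)<\varepsilon\le1$. By (7), there is a four-step chain from $x$ to $x$ of total length less than $\varepsilon$. An endpoint $x'$ of its shortest step has $\rho(x,x')<\varepsilon$ and $\rho(x',x')<\varepsilon/2$. Iterating gives a point $p$ with $r(x,p)\le2\varepsilon$.

Given $p_i\in F_\rho(M_i)$, choose $x_{ik}$ with $r(x_{ik},p_i)\le2^{-k}$, and put $\lim p_i=(\lim_ix_{ik})_k$. By the triangle inequality, $d$ and $r$ commute with these limits. So $\lim$ is a well-defined isometric embedding, and it inherits its laws from $X$.

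To see that it is onto, let $p\in F_\rho(\int M_i)$ and let $\varepsilon$ be small. Choose $x=\lim x_i$ with $r(x,p)<\varepsilon$. Almost everywhere $\rho(x_i,x_i)<2\varepsilon$, so there are $p_i$ with $r(x_i,p_i)\le4\varepsilon$. Then $d(p,\lim p_i)\le5\varepsilon$. The image is thus dense and complete.

*Ultrafunctors are imaginary sorts.* Given $F$, choose a surjection $\pi:K_A\to F$. Let $X$ have a variable for each element $a$ of each sort of $\prod_iA_i$, and a variable of sort $\mathbf 2$ for each $J\subseteq I$. The tautological elements of $X(A_i)$ induce an injective morphism
$$K_A\to X,\qquad(\mu,f)\mapsto\big((f[a])_a,\ (\mu(J))_J\big).\tag{8}$$
Identify $K_A$ with its image. If $\delta x\in K_A(M^\lambda)$, then the corresponding $f$ takes values in $\delta M$, so $x\in K_A(M)$.

We therefore get a lower predicate $l$ on $X\times F$ by setting $l(x,p)=d(\pi x,p)$ for $x\in K_A$, and $l(x,p)=1$ otherwise. It satisfies $d(p,q)\le l(x,p)+l(x,q)$.

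We construct predicates $r_n\le l$ with
$$d(p,q)\le r_n(x,p)+r_n(x,q)+2^{-n}.$$
Start with $r_0=0$. The lower predicate $\min(l,r_n+2^{-n})$ satisfies this inequality without the error term. Lemma 3.2(a) then gives $r_{n+1}$ between $r_n$ and $\min(l,r_n+2^{-n})$.

Let $r_\infty$ be the uniform limit, and put $R(x,p)=\inf_q(r_\infty(x,q)+d(q,p))$. This predicate is $1$-Lipschitz in $p$ and satisfies $d(p,q)\le R(x,p)+R(x,q)$. Since $R\le l$, every $p$ has some $y_p$ with $R(y_p,p)=0$. Define
$$\rho(x,y)=\inf_p\big(R(x,p)+R(y,p)\big).$$

The first two properties of $R$ give the triangle inequality for $\rho$. They also give $R(y_p,q)=d(p,q)$, and hence $\rho(x,y_p)=R(x,p)$. Taking $y=y_p$ now proves the other inequality in (7).

The map $F\to F_\rho$ sending $p$ to the constant sequence $y_p$ is isometric. Its image is dense, because $\rho(x,x)<\varepsilon\le1$ implies $\rho(x,y_p)<\varepsilon/2$ for some $p$. It is natural and preserves limits because $R$ is a predicate. So $F\cong F_\rho$. By Lemma 6.1, $\rho$ is a uniform limit of formulas, and we may discard all but countably many variables.

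*Predicates and transformations are definable.* Let $P$ be a predicate on $F_\rho$. Then $P_k(x)=\inf_q(P(q)+k\,r(x,q))$ is a predicate on $X$, so it is a uniform limit of formulas. Moreover,
$$\inf_x\big(P_k(x)+k\,r(x,p)\big)=\inf_q\big(P(q)+k\,d(p,q)\big).$$
The right side tends uniformly to $P$, by uniform continuity. The same argument works in several variables. For a transformation $\eta$ of ultrafunctors, apply it to the predicate $d(\eta p,q)$.

Applying all this sort by sort, every ultrafunctor $\mathrm{Mod}(T)\to\mathrm{Mod}(T')$ comes from an interpretation, and every isomorphism between such ultrafunctors is definable. So an equivalence of ultracategories is a bi-interpretation. ∎

## 7. The image of Makkai's duality

A subfunctor of a compact functor is *clopen* if it is the zero set of a two-valued predicate. A compact functor is *discrete* if its diagonal is clopen. By (1), clopen subfunctors are accessible. So the quotient by a clopen equivalence relation is a discrete compact functor.

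A compact ordered space is *Priestley* if clopen up-sets determine its order. By compactness, they then separate closed up-sets from disjoint closed down-sets, and every clopen up-set of a closed subspace extends to the whole space.

**Definition.** $\mathcal M$ is *zero-dimensional* if, for every family $A$:

* the clopen equivalence relations on $K_A$ intersect in the diagonal;
* $S(K_A/E)$ is Priestley for each such relation $E$.

Every compact functor is a quotient of some $K_A$. So the second condition says that every discrete compact functor has a Priestley type space.

**Lemma 7.1.** Let $v:K\to Y$ be a morphism, where $Y$ is discrete and $S(Y)$ and $S(Y^2)$ are Priestley. Every clopen equivalence relation $E$ on $K$ that contains the kernel of $v$ is the inverse image of a clopen equivalence relation on $Y$.

*Proof.* The relation $E$ descends to a clopen relation on the image $Z=v(K)$. Since $S(Z^2)$ embeds in $S(Y^2)$, it extends to a clopen relation $R$ on $Y$. We may take $R$ reflexive and symmetric.

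We claim that $R$ is transitive on some clopen $W\supseteq Z$. Otherwise, compactness of $S(Y^3)$ gives a triple violating transitivity whose entries lie in every such $W$. By the Priestley property, each entry is above an element of $Z$. So a diagonal into a suitable iterated ultrapower sends all three entries into $Z$. This is impossible, since diagonals preserve and reflect $R$.

The union of $R\cap W^2$ with the diagonal is the required relation. ∎

**Proof of Theorem A(2) and (3).**

*Necessity in (2).* Let $T$ be coherent. By Lemma 2.1(a), finite products of sorts have Priestley type spaces. The embedding (8) shows that the kernels of morphisms from $K_A$ to finite products of sorts intersect in the diagonal. These kernels are clopen.

By compactness, any clopen equivalence relation $E$ contains the kernel of one such morphism $K_A\to Y$. By Lemma 7.1, $K_A/E$ embeds in $Y/E'$ for a clopen equivalence relation $E'$. By Lemma 6.1, $E'$ is given by a condition $\varphi\le1/2$, hence by a coherent formula. So $Y/E'$ is a sort in an expansion of $T$ with the same ultracategory of models. Its type space is Priestley, and hence so is the subspace $S(K_A/E)$.

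*Sufficiency in (2).* Let $\mathcal M$ be zero-dimensional, and use the notation of §4. There is a clopen equivalence relation on $K_0$ separating $f$ and $g$.

Any clopen equivalence relation $E$ on $K$ extends to $K^+$. Indeed, $v$ is injective, so compactness gives a clopen equivalence relation $E'$ on $K_A$ with $v^*E'\subseteq u^*E$. By Lemma 7.1 applied to $K_B\to K_A/E'$, we may assume $v^*E'=u^*E$. Since $u$ is surjective, $K/E$ then embeds in $K_A/E'$. The kernel of the induced morphism $K^+\to K_A/E'$ extends $E$.

So the pseudometric $d$ of Lemma 4.2 can be taken two-valued. The predicate $c_0$ of Lemma 4.3 descends to the discrete quotient $Y=K_1/\{d=0\}$. Choose a clopen $W\subseteq Y$ with
$$\{c_0=0\}\subseteq W\subseteq\{c_0<1/2\}.$$

The limit maps of $W$ are injective, since $W$ is discrete. To see that they are surjective, let $x\in K_1(\int M_i)$ represent an element of $W$. Write $x=\lim x_i$ with $x_i\in K_2(M_i)$. Almost everywhere $c_0(x_i)<1/2$, so $e_1(x_i)<1$. Thus $x_i$ is at distance zero from an element of $K_1(M_i)$. The classes of these elements have the class of $x$ as their limit. They lie in $W$ almost everywhere, because $W$ is clopen.

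Hence $W$ is a set-valued ultrafunctor. It contains the image of $K_0$, so it separates $f$ and $g$. As in §5, choose a jointly faithful set of such functors, and add a point to each. Their finite products are discrete, so two-valued predicates determine the orders of their type spaces. Proposition 5.1, applied with these predicates, gives a coherent theory.

*Part (3).* If in addition every arrow is pure, two-valued predicates are closed under negation and both quantifiers. All homomorphisms are then elementary. Necessity follows from (1) and (2). ∎

## 8. Enriched logic

Call a locally presentable category $\mathcal V$ *continuous* (compare [JJ]) if there are a locally finitely presentable $\mathcal W$ and a functor $Q:\mathcal W\to\mathcal V$ with a left adjoint $L$ and a fully faithful right adjoint $R$.

Every base for which [KT] verifies its hypotheses is locally finitely presentable, except for pseudometric spaces. That base is also continuous. Take for $\mathcal W$ the sets with reflexive symmetric relations $E_q$, increasing in $q\in\mathbb Q_{>0}$, such that $E_qE_{q'}\subseteq E_{q+q'}$. Let $Q$ assign the distance $\inf\{q:xE_qy\}$. Its left and right adjoints are given by $d<q$ and $d\le q$.

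**Corollary 8.1.** A continuous category $\mathcal V$, with ultraproducts $\operatorname{colim}_{J\in\mu}\prod_{i\in J}M_i$, is the ultracategory of models of a positive metric theory. Suppose also that $\mathcal V$ is a base that is reduced product stable and has the ultraproduct covering property, in the sense of [KT]. Then the same conclusion holds for the underlying category of models of every enriched positive theory over $\mathcal V$.

*Proof.* The category $\mathcal W$ is the category of models of a coherent theory, so it satisfies (U1)–(U3). In $\mathcal W$, ultrapowers preserve finite limits, and the naturality square of $\delta$ at a monomorphism is a pullback.

The functor $Q$ preserves limits and colimits, $R$ preserves limits, and $QR\cong1$. So these two properties pass to $\mathcal V$, as do the Fubini isomorphism and (U2). For (U3), take the equaliser of $\theta$ and $\delta$, which ultrapowers preserve. For the solution set condition, transpose $C\to\int M_j=Q\int RM_j$ to $LC\to\int RM_j$, factor in $\mathcal W$, and transpose back. Theorem A now gives the first assertion.

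For the second, note that the power functors $(-)^X$, for arities $X$, are ultrafunctors. Choose $\mathcal F$ in Proposition 5.1 to be closed under precomposition with them, and use all predicates. Then $\Phi(A^X)$ is a reduct of $\Phi A$.

Consider *pre-structures*, consisting of an object $A$, arrows $A^X\to A^Y$ for the function symbols, and arbitrary arrows $P_A\to A^X$ for the relation symbols. They form the models of a positive metric theory. Use one copy of the theory of $\mathcal V$ for $A$ and one for each $P_A$, and encode each arrow $k$ by the predicates $d(kp,q)$.

The models of an enriched theory are closed under ultraproducts by [KT, Theorem 1.2]. By Lemma 2.1(b), it remains to show that if $N\to M\to N^\lambda$ composes to $\delta$ and $M$ is a model, then so is the pre-structure $N$.

Each $P_N\to N^X$ is monic, since $P_N\to P_M\to M^X$ is. The pullback property of $\delta$ then makes it a pullback of $P_M\to M^X$. It therefore lies in the right class of the factorisation system, so $N$ is an enriched structure.

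Finally, let $\varphi\vdash\psi$ be an axiom. Over the diagonal we have arrows
$$\varphi(N)\to\varphi(M)\to\psi(M)\to\psi(N^\lambda)\cong\psi(N)^\lambda,$$
where the isomorphism is the enriched Łoś theorem [KT, Theorem 1.1]. The pullback property gives $\varphi(N)\le\psi(N)$. ∎
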